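\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb,color,hyperref}
\usepackage[margin=0.9in]{geometry}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\MP}{\mathcal{MP}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rn}{\mathrm{rank}}
\newcommand{\sS}{\mathsf{s}}
\newcommand{\sT}{\mathsf{t}}
\newcommand{\sU}{\mathsf{u}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

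\title{The Multiset Partition Algebra via Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Narayanan, Paul and Srivastava that the multiset partition algebra $\MP_\lambda(\xi)$ is associative and unital, and that for every positive integer $n$ it specializes to an algebra in Schur--Weyl duality with $S_n$ on $\Sym^\lambda(F^n)$. We read its structure constants off a product of two generic matrices, after which the duality follows from the distributive law. We also recover the embedding into the partition algebra, and we prove generic semisimplicity and cellularity without using partition algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Classical Schur--Weyl duality says that $GL_n(F)$ and $S_k$ are mutual centralizers on $(F^n)^{\otimes k}$. When $GL_n(F)$ is replaced by its subgroup $S_n$ of permutation matrices, the role of $S_k$ passes to the partition algebra $\Pa_k(n)$ of Jones~\cite{Jones} and Martin~\cite{Martin}. This is a specialization of an algebra $\Pa_k(\xi)$ over $F[\xi]$. Martin and Saleur~\cite{MS} proved that $\Pa_k(v)$ is semisimple for $v\notin\{0,1,\ldots,2k-2\}$, and Xi~\cite{Xi} proved that it is always cellular in the sense of Graham and Lehrer~\cite{GL}.

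Narayanan, Paul and Srivastava~\cite{NPS} extended this picture to
\[
\Sym^\lambda(F^n)=\Sym^{\lambda_1}(F^n)\otimes\cdots\otimes\Sym^{\lambda_s}(F^n).
\]
They defined the multiset partition algebra $\MP_\lambda(\xi)$ by explicit structure constants. Their main theorem states that it is associative and unital, and that $\MP_\lambda(n)$ maps onto $\End_{S_n}(\Sym^\lambda(F^n))$ with an explicit kernel. Their proof treats $\lambda=(k)$ and then indicates the changes needed in general. It counts the arrangements of each configuration of paths, compares the sets of configurations of different sizes, and shows that the surplus terms vanish for small $n$. Basis elements of rank greater than $n$ need a further argument.

Orellana and Zabrocki~\cite{OZ} proved a duality for a larger algebra by means of coloured multiset partitions. Wilson~\cite{Wilson} built that algebra from $\Pa_k(\xi)$ using the idempotents of Young subgroups, and compared the two descriptions by a change of basis. Orme\~no Bast\'ias, Martin and Ryom-Hansen~\cite{OMR} developed the idempotent approach for $\lambda=(k)$.

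In Section~\ref{sec:mpa} we prove the main theorem of~\cite{NPS}, for all $\lambda$ and all $n$ at once, from the multinomial theorem and the distributive law. Lemma~\ref{lm:gen} identifies each structure constant with a coefficient in a product of powers of the entries of $XY$, for generic matrices $X$ and $Y$. Theorem~\ref{thm:main} then follows by comparing coefficients in one entry of
\[
(XY)^{\otimes n}=X^{\otimes n}Y^{\otimes n}.
\]
No configurations have to be rearranged or compared, no cases arise, and the partition algebra plays no part.

Section~\ref{sec:structure} treats the three structural results of~\cite{NPS}; it is not needed for the main theorem. Theorem~\ref{thm:embed} identifies $\MP_\lambda(\xi)$ with a corner of $\Pa_{|\lambda|}(\xi)$. In~\cite{NPS}, semisimplicity and cellularity are deduced from this identification and the theorems of Martin--Saleur and Xi. We prove them directly in Theorems~\ref{thm:ss} and~\ref{thm:cell}, so those two theorems reappear as the case $\lambda=(1^k)$. We do not revisit the multiplicity formulas of~\cite[Section 4]{NPS}.

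The theorems are those of~\cite{NPS}, and the methods have the following sources. The displayed identity underlies Schur's product rule for the Schur algebra~\cite[Section 2.3]{Green}. Interpolations of that rule in the degree have been studied by Ryba~\cite{Ryba}, following Harman, and recently by Day and Kujawa~\cite{DK}. Our contribution is to recognize the polynomials of~\cite{NPS} in this way and to derive their theory from that description. The orbit basis and the passage from large $n$ to $\xi$ are used as in~\cite{NPS}. Proving semisimplicity by a trace form is familiar from Deligne's category~\cite{CO}, and the reduction modulo a prime in Lemma~\ref{lm:nil} is an idea of Harman and Snowden~\cite[Section 7]{HS}. The coordinates in Theorem~\ref{thm:cell} come from the block Gauss decomposition, whose Lie-theoretic counterpart appears in this setting in the work of Entova-Aizenbud~\cite{EA}.

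The ground field $F$ has characteristic $0$ everywhere below.

\section{Preliminaries}

We begin by recalling the definitions of~\cite{NPS}. Fix $\lambda=(\lambda_1,\ldots,\lambda_s)\in\ZZ_{\geqslant0}^s$ and put $k=|\lambda|$. We assume $k\geqslant1$, since for $k=0$ the algebra is just $F[\xi]$. We write $(\eta)_r=\eta(\eta-1)\cdots(\eta-r+1)$, and $I!=i_1!\cdots i_s!$ for a vector $I=(i_1,\ldots,i_s)$.

\subsection{Multigraphs}
Let $\V$ be the set of $I\in\ZZ_{\geqslant0}^s$ with $I\leqslant\lambda$ coordinatewise. An \defn{edge} is a pair $(I,J)\in\V\times\V$ other than $(0,0)$, with top vertex $I$ and bottom vertex $J$. A \defn{multigraph} $\Gamma$ is a finite multiset of edges, and $\gamma_{IJ}$ denotes the multiplicity of $(I,J)$ in $\Gamma$. The \defn{rank} of $\Gamma$ is the number of its edges, and its \defn{weight} is their sum. Reversing every edge gives the \defn{reflection} $\Gamma^t$.

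Let $\B_\lambda$ be the set of multigraphs of weight $(\lambda,\lambda)$. Each has rank at most $2k$. Reading edges as blocks identifies $\B_\lambda$ with the set of multiset partitions of $\{1^{\lambda_1},\ldots,s^{\lambda_s},1'^{\lambda_1},\ldots,s'^{\lambda_s}\}$. Let $\mathcal U_\lambda\subseteq\B_\lambda$ consist of the multigraphs all of whose edges have the form $(I,I)$.

\subsection{Structure constants}
A \defn{path} is a triple $(I,L,J)\in\V^3$ other than $(0,0,0)$. Let $\Gamma_1,\Gamma_2,\Gamma\in\B_\lambda$. A \defn{configuration} for them is a multiset $P$ of paths whose pairs $(L,J)$, $(I,L)$ and $(I,J)$ form $\Gamma_1$, $\Gamma_2$ and $\Gamma$ respectively, once the pairs $(0,0)$ are discarded. Let $p_{IJ}(L)$ be the multiplicity of $(I,L,J)$ in $P$, and let $[P]=\sum_{L\neq0}p_{00}(L)$. Summing over all configurations, put
\begin{equation}\label{eq:Phi}
\Phi^{\Gamma}_{\Gamma_1\Gamma_2}(\xi)=\sum_P\frac{(\xi-\rn(\Gamma))_{[P]}}{\prod_{L\neq0}p_{00}(L)!}\prod_{(I,J)\neq(0,0)}\frac{\gamma_{IJ}!}{\prod_Lp_{IJ}(L)!}.
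\end{equation}

\begin{definition}
The \defn{multiset partition algebra} $\MP_\lambda(\xi)$ is the free $F[\xi]$-module on $\B_\lambda$ with the bilinear product $\Gamma_1*\Gamma_2=\sum_{\Gamma\in\B_\lambda}\Phi^\Gamma_{\Gamma_1\Gamma_2}(\xi)\,\Gamma$. Its specialization at $v\in F$ is denoted $\MP_\lambda(v)$.
\end{definition}

\begin{remark}
In~\cite{NPS}, multigraphs are taken up to adding edges $(0,0)$, and configurations are padded to size $3k$ with copies of $(0,0,0)$. The coordinates of the paths in a configuration add up to $3k$, so the padding is always possible. Thus \eqref{eq:Phi} agrees term by term with the formula given there.
\end{remark}

\subsection{Symmetric powers}
Let $M(n,\lambda)$ be the set of $A=(A_1,\ldots,A_n)\in\V^n$ with sum $\lambda$. It indexes the monomial basis of $\Sym^\lambda(F^n)$: the vector $A_i$ lists the exponents of the $i$th basis vector of $F^n$ in the $s$ tensor factors. The group $S_n$ acts on this basis by permuting the $A_i$.

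For $A,B\in\V^n$, let $\Gamma_{A,B}$ be the multigraph formed by those pairs $(A_i,B_i)$ which differ from $(0,0)$. For $\Gamma\in\B_\lambda$, let $T_\Gamma$ be the operator on $\Sym^\lambda(F^n)$ whose $(B,A)$ entry is $1$ if $\Gamma_{A,B}=\Gamma$, and $0$ otherwise. Note that $T_\Gamma\neq0$ exactly when $\rn(\Gamma)\leqslant n$.

\section{The multiset partition algebra}\label{sec:mpa}

Let $X=(x_{JI})$ and $Y=(y_{JI})$ be $\V\times\V$ matrices with $x_{00}=y_{00}=1$, whose other entries are commuting indeterminates. Let $XY=(z_{JI})$, so that
\[
z_{JI}=\sum_{L\in\V}x_{JL}y_{LI},\qquad z_{00}=1+\sum_{L\neq0}x_{0L}y_{L0}.
\]
Powers of $z_{00}$ are defined by the binomial series. For a multigraph $\Gamma$, write $x^\Gamma=\prod_{(I,J)\neq(0,0)}x_{JI}^{\gamma_{IJ}}$, and define $y^\Gamma$ and $z^\Gamma$ in the same way.

\begin{lemma}\label{lm:gen}
The structure constant $\Phi^\Gamma_{\Gamma_1\Gamma_2}(\xi)$ is the coefficient of $x^{\Gamma_1}y^{\Gamma_2}$ in $z_{00}^{\xi-\rn(\Gamma)}z^\Gamma$.
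\end{lemma}

\begin{proof}
Expand $z_{00}^{\xi-\rn(\Gamma)}$ and each $z_{JI}^{\gamma_{IJ}}$ by the multinomial theorem, and let $p_{IJ}(L)$ be the number of times the summand $x_{JL}y_{LI}$ is chosen. The terms are then indexed by the multisets $P$ of paths whose pairs $(I,J)\neq(0,0)$ form $\Gamma$. The term of $P$ has the coefficient shown in \eqref{eq:Phi}, and its monomial is $x^{\Gamma_1}y^{\Gamma_2}$ exactly when $P$ is a configuration.
\end{proof}

\begin{example}
Let $\lambda=(2)$ and $\Gamma_1=\Gamma_2=\{(0,1),(1,0),(1,1)\}$. The coefficients of $x_{01}x_{10}x_{11}y_{01}y_{10}y_{11}$ in
\[
z_{00}^{\xi-3}z_{01}z_{10}z_{11},\qquad z_{00}^{\xi-2}z_{11}^2,\qquad z_{00}^{\xi-4}z_{01}^2z_{10}^2
\]
are $\xi-2$, $2(\xi-2)$ and $4$. These are the three coefficients of $\Gamma_1*\Gamma_2$ found in~\cite[Section 3]{NPS}.
\end{example}

\subsection{Schur--Weyl duality}
We can now prove the main theorem.

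\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item The algebra $\MP_\lambda(\xi)$ is associative, with identity element $id=\sum_{\Gamma\in\mathcal U_\lambda}\Gamma$.
\item For every positive integer $n$, the map
\[
\phi_n:\MP_\lambda(n)\to\End_{S_n}(\Sym^\lambda(F^n)),\qquad\Gamma\mapsto T_\Gamma,
\]
is a surjective algebra homomorphism. Its kernel is spanned by the multigraphs of rank greater than $n$. In particular, it is an isomorphism for $n\geqslant2k$.
\item The image of $F[S_n]$ in $\End_F(\Sym^\lambda(F^n))$ is $\End_{\MP_\lambda(n)}(\Sym^\lambda(F^n))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A,C\in M(n,\lambda)$ and put $\Gamma=\Gamma_{A,C}$. By the distributive law,
\[
z_{00}^{n-\rn(\Gamma)}z^\Gamma=\prod_{i=1}^n\sum_{L\in\V}x_{C_iL}\,y_{LA_i}=\sum_{B\in\V^n}x^{\Gamma_{B,C}}y^{\Gamma_{A,B}}.
\]
Take the coefficient of $x^{\Gamma_1}y^{\Gamma_2}$, where $\Gamma_1,\Gamma_2\in\B_\lambda$ are arbitrary. On the left it is $\Phi^\Gamma_{\Gamma_1\Gamma_2}(n)$, by Lemma~\ref{lm:gen}. On the right it is the number of $B$ with $\Gamma_{B,C}=\Gamma_1$ and $\Gamma_{A,B}=\Gamma_2$. Every such $B$ lies in $M(n,\lambda)$, so this number is the $(C,A)$ entry of $T_{\Gamma_1}T_{\Gamma_2}$. Hence
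\begin{equation}\label{eq:hom}
T_{\Gamma_1}T_{\Gamma_2}=\sum_{\Gamma\in\B_\lambda}\Phi^\Gamma_{\Gamma_1\Gamma_2}(n)\,T_\Gamma,
\end{equation}
and $\phi_n$ is multiplicative. Also $\phi_n(id)=1$, because $\Gamma_{A,B}\in\mathcal U_\lambda$ if and only if $A=B$.

A matrix commutes with $S_n$ if and only if its entries are constant on the $S_n$-orbits of pairs $(A,B)$. Two pairs lie in the same orbit if and only if they have the same multigraph. So the nonzero $T_\Gamma$ form a basis of $\End_{S_n}(\Sym^\lambda(F^n))$, which gives the image and the kernel of $\phi_n$.

For $n\geqslant2k$ the map $\phi_n$ is injective, so the associative and unit laws hold in $\MP_\lambda(n)$. On basis elements these laws are polynomial identities in $\xi$. They hold at infinitely many points, hence identically. This proves (1) and (2).

Finally, $F[S_n]$ is semisimple, and the image of a semisimple algebra acting on a finite-dimensional space is its own double centralizer. Thus (3) follows from (2).
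\end{proof}

\section{Structural properties of the multiset partition algebra}\label{sec:structure}

\subsection{The embedding into $\Pa_k(\xi)$}
We use the following standard description of the partition algebra; see~\cite{Jones} and~\cite[Theorem 3.6]{HR}. It has an \defn{orbit basis} $\{\mathsf x_d\}$ indexed by the set partitions $d$ of $\{1,\ldots,k,1',\ldots,k'\}$. It contains $S_k$, and multiplying $\mathsf x_d$ by a permutation on one side or the other relabels the primed or the unprimed elements of $d$. For $n\geqslant2k$, the algebra $\Pa_k(n)$ acts faithfully on $(F^n)^{\otimes k}$, whose basis is indexed by words $\mathbf i=(i_1,\ldots,i_k)$. The $(\mathbf j,\mathbf i)$ entry of $\mathsf x_d$ is $1$ if the blocks of $d$ are the nonempty fibres of the map $r\mapsto i_r$, $r'\mapsto j_r$, and is $0$ otherwise.

Give the first $\lambda_1$ integers colour $1$, the next $\lambda_2$ colour $2$, and so on, and give $r'$ the colour of $r$. The Young subgroup $S_\lambda$ consists of the permutations preserving colours. The \defn{content} of a set is the vector counting its elements of each colour. Each block of $d$ gives an edge $(I,J)$, where $I$ and $J$ are the contents of its unprimed and primed parts. Let $O_\Gamma$ be the set of $d$ whose blocks give $\Gamma$. The sets $O_\Gamma$, for $\Gamma\in\B_\lambda$, are precisely the $S_\lambda\times S_\lambda$-orbits: given two elements of $O_\Gamma$, match blocks with equal edges, and within them match elements of equal colour in each row. Put
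\[
\alpha_\Gamma=\frac{\lambda!}{\prod_{(I,J)\in\Gamma}J!},\qquad e=\frac1{\lambda!}\sum_{w\in S_\lambda}w,
\]
where edges are taken with multiplicity. The next proof combines the projection and section used in~\cite{NPS} with the description of the idempotent in~\cite{Wilson,OMR}.

\begin{theorem}\label{thm:embed}
The map $\eta(\Gamma)=\alpha_\Gamma^{-1}\sum_{d\in O_\Gamma}\mathsf x_d$ is an algebra isomorphism from $\MP_\lambda(\xi)$ onto $e\Pa_k(\xi)e$. In particular, $\eta(id)=e$, and $\MP_{(1^k)}(\xi)\cong\Pa_k(\xi)$.
\end{theorem}

\begin{proof}
The element $e\mathsf x_de$ is the average of $\mathsf x_{d'}$ over the orbit of $d$. So the $\eta(\Gamma)$ form a basis of $e\Pa_k(\xi)e$, and it remains to check multiplicativity at $\xi=n\geqslant2k$.

For a word $\mathbf i$, let $A(\mathbf i)\in M(n,\lambda)$ have as its $m$th entry the content of $\{r\mid i_r=m\}$. Let $\pi$ be the matrix of the map $\mathbf i\mapsto A(\mathbf i)$. The $(\mathbf j,\mathbf i)$ entry of $\sum_{d\in O_\Gamma}\mathsf x_d$ is $1$ if $\Gamma_{A(\mathbf i),A(\mathbf j)}=\Gamma$ and $0$ otherwise, so this sum acts as $\pi^tT_\Gamma\pi$. The matrix $\pi\pi^t$ is diagonal, with entry $\lambda!/\prod_mB_m!$ at $B$. This entry equals $\alpha_\Gamma$ whenever row $B$ of $T_\Gamma$ is nonzero. Hence $\eta(\Gamma)$ acts as $\iota T_\Gamma\pi$, where $\iota=\pi^t(\pi\pi^t)^{-1}$. Since $\pi\iota=1$, multiplicativity follows from \eqref{eq:hom}.
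\end{proof}

\subsection{Semisimplicity of $\MP_\lambda(v)$}
For $\Gamma\in\B_\lambda$, put $\omega_\Gamma(\xi)=(\xi)_{\rn(\Gamma)}/\prod\gamma_{IJ}!$. Then $\omega_\Gamma(n)$ counts the pairs $(A,B)$ with $\Gamma_{A,B}=\Gamma$. Define a linear form by $\tr(\Gamma)=\omega_\Gamma(\xi)$ for $\Gamma\in\mathcal U_\lambda$, and $\tr(\Gamma)=0$ otherwise. At $\xi=n$ it gives the matrix trace of $T_\Gamma$. Since $T_{\Gamma^t}$ is the transpose of $T_\Gamma$, the identity
\begin{equation}\label{eq:orth}
\tr(\Gamma'*\Gamma^t)=\delta_{\Gamma'\Gamma}\,\omega_\Gamma(\xi)
\end{equation}
holds at every positive integer, and therefore identically. The polynomials $\omega_\Gamma$ and $\Phi^\Gamma_{\Gamma_1\Gamma_2}$ have coefficients in $\ZZ[1/k!]$, because no edge or path has multiplicity greater than $k$.

\begin{lemma}\label{lm:nil}
If $v\in F$ and $a\in\MP_\lambda(v)$ is nilpotent, then $\tr(a)=0$.
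\end{lemma}

\begin{proof}
Suppose that $\tr(a)\neq0$. Let $R$ be the subring of $F$ generated by $1/k!$, $v$, $1/\tr(a)$ and the coordinates of $a$.

There is a ring homomorphism $\theta:R\to\ZZ/p\ZZ$ for some prime $p$. Indeed, by the Nullstellensatz, $R\otimes\QQ$ maps onto a number field $\QQ(\zeta)$, with $\zeta$ a nonzero algebraic integer. Let $g$ be the minimal polynomial of $\zeta$. The image of $R$ lies in $\ZZ[\zeta,1/m]$ for some $m\geqslant1$. If $j$ is a large multiple of $mg(0)$, then $g(j)/g(0)$ is an integer different from $\pm1$ and congruent to $1$ modulo $m$. Take a prime $p$ dividing it, and send $\zeta$ to $j$.

Choose a positive integer $n$ with residue $\theta(v)$. By \eqref{eq:hom}, the map $\sum b_\Gamma\Gamma\mapsto\sum\theta(b_\Gamma)T_\Gamma$, from the $R$-span of $\B_\lambda$ to matrices over $\ZZ/p\ZZ$, is multiplicative. It takes $a$ to a nilpotent matrix with trace $\theta(\tr(a))\neq0$, which is impossible.
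\end{proof}

\begin{theorem}\label{thm:ss}
If $v\in F$ and $v\notin\{0,1,\ldots,2k-2\}$, then $\MP_\lambda(v)$ is semisimple.
\end{theorem}

\begin{proof}
Let $a=\sum a_\Gamma\Gamma$ lie in the Jacobson radical. Each $a*\Gamma^t$ is nilpotent, so $a_\Gamma\omega_\Gamma(v)=0$ by Lemma~\ref{lm:nil} and \eqref{eq:orth}. Now $\omega_\Gamma(v)\neq0$ unless $\rn(\Gamma)=2k$ and $v=2k-1$.

There is only one multigraph $\Gamma_0$ of rank $2k$. It has $\lambda_i$ copies of each of $(\varepsilon_i,0)$ and $(0,\varepsilon_i)$, where $\varepsilon_i$ is the $i$th unit vector. So we may assume that $v=2k-1$ and $a\in F\Gamma_0$. Then $F\Gamma_0=\ker\phi_v$ is an ideal. The only configuration for $\Gamma_0,\Gamma_0,\Gamma_0$ has $\lambda_i$ copies of each of $(\varepsilon_i,0,0)$, $(0,\varepsilon_i,0)$ and $(0,0,\varepsilon_i)$. Therefore
\[
\Gamma_0*\Gamma_0=\frac{(v-2k)_k}{\lambda!}\,\Gamma_0=\frac{(-1)^kk!}{\lambda!}\,\Gamma_0.
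\]
As $a$ is nilpotent, it must be $0$.
\end{proof}

Applying the theorem over the field $F(\xi)$ with $v=\xi$ shows that $F(\xi)\otimes_{F[\xi]}\MP_\lambda(\xi)$ is semisimple. The Jacobson radical of $\MP_\lambda(\xi)$ itself is zero, since it vanishes in infinitely many specializations.

\subsection{Cellularity of $\MP_\lambda(v)$}
Reflection is an anti-involution of $\MP_\lambda(\xi)$, because at every $n\geqslant2k$ it becomes the transpose. We use the original form of the definition of cellularity~\cite{GL}.

\begin{definition}\label{def:cell}
An algebra with an anti-involution is \defn{cellular} if it has a basis $\{C^\mu_{\sigma\tau}\}$, with $\mu$ in a finite poset and $\sigma,\tau$ in a finite set $\mathcal T(\mu)$, such that
\begin{itemize}
\item the anti-involution takes $C^\mu_{\sigma\tau}$ to $C^\mu_{\tau\sigma}$, and
\item for every element $a$, we have $aC^\mu_{\sigma'\tau}\equiv\sum_\sigma r_a(\sigma,\sigma')C^\mu_{\sigma\tau}$ modulo the span of the basis elements with upper index less than $\mu$, where the scalars $r_a(\sigma,\sigma')$ do not depend on $\tau$.
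\end{itemize}
\end{definition}

\textbf{Matrix coefficients.} Let $N=|\V|-1$, and let $D$ be a generic matrix with rows and columns indexed by $\V\setminus\{0\}$. For each partition $\mu$ with at most $N$ parts, realize the irreducible polynomial representation $\rho_\mu$ of $GL_N$ inside $(\QQ^N)^{\otimes|\mu|}$, and choose a basis $\{w_\sS\}$ of weight vectors for it. If $w_\sS$ has weight $(m_J)_{J\neq0}$, put $\wt(\sS)=\sum_Jm_JJ$. Using the standard inner product, define
\[
g^\mu_{\sS\sT}(D)=\langle w_\sS,\rho_\mu(D)w_\sT\rangle.
\]
This polynomial is homogeneous of degree $|\mu|$. By Schur's theory of polynomial representations~\cite[Sections 2.6 and 3.5]{Green}, the $g^\mu_{\sS\sT}$ form a basis of the polynomial ring in the entries of $D$. Since $\rho_\mu(M^t)$ is adjoint to $\rho_\mu(M)$, we have
\begin{equation}\label{eq:g}
g^\mu_{\sS\sT}(D^t)=g^\mu_{\sT\sS}(D),\qquad g^\mu_{\sS\sT}(MD)=\sum_\sU\rho_\mu(M^t)_{\sU\sS}\,g^\mu_{\sU\sT}(D).
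\end{equation}

\begin{theorem}\label{thm:cell}
For every $v\in F$, the algebra $\MP_\lambda(v)$ is cellular with respect to reflection.
\end{theorem}

\begin{proof}
Grade the polynomial ring in the entries of $Y$ by giving $y_{JI}$ weight $(I,J)$. Its component $H$ of weight $(\lambda,\lambda)$ has basis $\{y^\Gamma\mid\Gamma\in\B_\lambda\}$. Regard $\Gamma$ as the linear form which takes the coefficient of $y^\Gamma$ in a power series. Then $\MP_\lambda(v)$ is the dual of $H$, and its elements vanish on the other components. With $z=z_{00}$, Lemma~\ref{lm:gen} says that
\begin{equation}\label{eq:dual}
(a*a')(f)=(a\otimes a')\big(z^vf(XY/z)\big)\qquad\text{for }f\in H,
\end{equation}
where $a$ acts on the entries of $X$ and $a'$ on those of $Y$.

Separate row and column $0$ from the others, and write
\[
X=\begin{pmatrix}1&p\\q&E\end{pmatrix},\qquad Y=\begin{pmatrix}1&b\\c&D+cb\end{pmatrix}.
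\]
The entries of $b$, $c$ and $D$ are homogeneous free generators of the polynomial ring in the entries of $Y$. Hence this ring has the basis
\[
f^\mu_{\sigma\tau}=c^\alpha\,g^\mu_{\sS\sT}(D)\,b^\beta,\qquad\sigma=(\alpha,\sS),\quad\tau=(\beta,\sT),
\]
where $\alpha$ and $\beta$ are exponent vectors. The weight of $f^\mu_{\sigma\tau}$ is $(\wt(\tau),\wt(\sigma))$, where $\wt(\sigma)=\sum_J\alpha_JJ+\wt(\sS)$. Let $\mathcal T(\mu)$ be the set of $\sigma$ with $\wt(\sigma)=\lambda$. The $f^\mu_{\sigma\tau}$ with $\sigma,\tau\in\mathcal T(\mu)$ form a basis of $H$; let $\{C^\mu_{\sigma\tau}\}$ be the dual basis. Order the finitely many $\mu$ that occur by setting $\nu<\mu$ when $|\nu|<|\mu|$.

Reflection is dual to the substitution $Y\mapsto Y^t$. By \eqref{eq:g}, this substitution interchanges $f^\mu_{\sigma\tau}$ and $f^\mu_{\tau\sigma}$, which gives the first condition of Definition~\ref{def:cell}.

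For the second, multiply the block matrices. We find $z=1+pc$ and
\[
\frac{XY}z=\begin{pmatrix}1&\tilde b\\\tilde c&MD+\tilde c\tilde b\end{pmatrix},\qquad\text{where}\quad\tilde c=\frac{q+Ec}z,\quad M=\frac{E-\tilde cp}z,\quad\tilde b=b+\frac{pD}z.
\]
Here $z$, $\tilde c$ and $M$ depend only on $X$ and $c$. So by \eqref{eq:g}, modulo terms of degree greater than $|\nu|$ in $D$,
\[
z^vf^\nu_{\sigma\tau}(XY/z)\equiv\sum_\sU z^v\tilde c^{\,\alpha}\rho_\nu(M^t)_{\sU\sS}\,g^\nu_{\sU\sT}(D)\,b^\beta=\sum_{\sigma'}r^\nu_{\sigma\sigma'}(X)\,f^\nu_{\sigma'\tau}(Y).
\]
The last step expands in powers of $c$, and the power series $r^\nu_{\sigma\sigma'}(X)$ do not depend on $\tau$. The form $C^\mu_{\sigma'\tau'}$ vanishes on terms whose degree in $D$ is not $|\mu|$. Thus for $|\nu|\geqslant|\mu|$, Equation~\eqref{eq:dual} shows that the coefficient of $C^\nu_{\sigma\tau}$ in $a*C^\mu_{\sigma'\tau'}$ is $\delta_{\mu\nu}\delta_{\tau\tau'}\,a(r^\mu_{\sigma\sigma'})$. This is the second condition.
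\end{proof}

\end{document}
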